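\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\begin{document}
\title{On $t$-colored graphs and partitions of boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if the edges of a graph are colored with $t$ colors, and every vertex lies in a $k$-clique of each color, then the graph has at least $t(2k-t)$ vertices. The case $t=2$ is a theorem of Holzman. The bound is attained for all $k \ge t$ when $t \le 4$, and for infinitely many $k$ whenever $t$ or $t-1$ is a prime power. Our constructions disprove, for every $t \ge 3$, the conjecture of Bitonti, Hogan and Walker Mackay that the minimum is $2t(k-1)$ for large $k$. We also show that a $d$-dimensional discrete box has $k$-piercing partitions into $2^{o(d)}k+O_d(1)$ sub-boxes, contrary to an expectation of Bucic et al.
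\end{abstract}

\section{Introduction}

A \emph{$t$-colored graph} is a simple graph in which each edge has one of the colors $1,\ldots,t$. Following \cite{FP,BHW}, we call it \emph{$k$-enabling} if every vertex lies in a monochromatic $k$-clique of each of the $t$ colors. For $k,t \ge 2$, let $n_t(k)$ be the least number of vertices in such a graph. The problem of determining $n_t(k)$ is due to Bucic et al.~\cite{BLLW}, and appears as Question~1 in~\cite{H}.

Bucic et al. constructed examples with $2t(k-1)$ vertices and proved a lower bound of $(2t-o_k(1))k$. Holzman~\cite{H} showed that $n_2(k)=4(k-1)$. He suggested that $2t(k-1)$ may be optimal for more colors too, provided $k$ is not small. The two-color problem was studied further by Ackerman and Pinchasi~\cite{AP}, and arose again in the work of Feige and Pauzner~\cite{FP}. For general $t$, the best bounds known to us are those of Bitonti, Hogan and Walker Mackay~\cite{BHW},
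\begin{equation} \label{known}
2tk-2t(t-1) \le n_t(k) \le 2t(k-1).
\end{equation}
They conjectured that for each $t$ the upper bound is exact when $k$ is large.

Here is a smaller example for $t=3$ and $k \ge 3$. Take a regular tournament on $2k-3$ nodes, and replace each node $b$ by three vertices $b_1,b_2,b_3$. For each node $b$ and color $i$, put a clique of color $i$ on $\{b_j : j \ne i\} \cup \{b'_i : b \to b'\}$. No edge receives two colors, and the resulting graph is $k$-enabling with $6k-9$ vertices. Our main result shows that this is optimal.

\begin{theorem} \label{main}
Let $k,t \ge 2$ be integers, and let $G=(V,E)$ be a $k$-enabling $t$-colored graph. Then $|V| \ge t(2k-t)$.
\end{theorem}

For $t=2$ this is Holzman's theorem, and for $t \ge 3$ it improves the lower bound in (\ref{known}) by $t(t-2)$. The proof is in Section~2. From \cite{BHW} we take the idea of distributing weight on cliques so as to minimize the maximum load of a vertex, as well as the inequality (\ref{bonf}) below. The new steps are to treat a whole set of colors at once, and to count the neighbors of a vertex of maximum load, weighted by how far their loads fall below the maximum.

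In Section~3 we construct extremal graphs. They give $n_3(k)=6k-9$ for $k \ge 3$, $n_4(k)=8k-16$ for $k \ge 4$, $n_5(k)=10k-25$ for $k \ge 12$, and $n_t(k)=2tk-t^2+O(t^{1.525})$ for all $t$ and all $k \ge t^2$. We do not determine $n_t(k)$ exactly in every case. Doing so would decide the existence of a projective plane of each order, as we show there. In Section~4 we allow cliques of different sizes, and we return to the problem on partitions of boxes from which the question originated.

\section{Proof of Theorem~\ref{main}}

Put $n=|V|$. For each color $i$ and vertex $v$, fix a $k$-clique $C_i(v)$ of color $i$ containing $v$. Cliques of different colors have at most one common vertex, so
\[
n \ge t(k-1)+1 = t(2k-t)+t(t-k-1)+1 .
\]
This settles the case $k<t$. From now on we assume $k \ge t$ and write
\[
s=k-t, \qquad m=2k-t=2s+t .
\]
Our goal is to prove that $n \ge tm$.

For a real function $f$ on $V$ and $S \subseteq V$, let $f(S)=\sum_{v \in S} f(v)$. For a set of colors $L \subseteq [t]$, let $P_L$ be the convex hull of the functions $\sum_{i \in L} \mathbf{1}_{C_i}$, where each $C_i$ is a $k$-clique of color $i$. Every $x \in P_L$ satisfies
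\begin{equation} \label{mass}
x(V)=|L|k,
\end{equation}
\begin{equation} \label{clique}
x(D) \le |L| \quad \textrm{for every clique $D$ of a color not in $L$},
\end{equation}
\begin{equation} \label{inner}
\sum_{v \in V} x(v)x'(v) \le |L||L'| \quad \textrm{whenever } x' \in P_{L'} \textrm{ and } L \cap L'=\emptyset .
\end{equation}
Define
\[
M_L=\min_{x \in P_L} \max_{v \in V} x(v).
\]

\begin{proposition} \label{key}
Let $|L|=\ell$ with $1 \le \ell \le t-1$, and let $M=M_L$. Then $0<M<1$ and
\begin{equation} \label{keyineq}
(tm-n)M(1-M) \le (tM-\ell)(s+\ell-mM).
\end{equation}
\end{proposition}

\noindent \textbf{Proof} Choose $x \in P_L$ whose maximum is $M$, and consider the nonnegative function $z=M-x$. By (\ref{mass}) and (\ref{clique}) we have $z(V)=nM-\ell k$ and
\begin{equation} \label{petal}
z(C_j(v)) \ge kM-\ell \quad \forall v \in V, \; j \notin L .
\end{equation}
We claim that
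\begin{equation} \label{count}
(1-M)\,z(V) \ge (t-\ell)(kM-\ell).
\end{equation}
If $z$ vanishes identically, this follows from (\ref{petal}). Otherwise, let
\[
y=\sum_{v \in V} \frac{z(v)}{z(V)} \sum_{i \in L} \mathbf{1}_{C_i(v)} \in P_L .
\]
There is a vertex $u$ with $x(u)=M$ and $y(u) \ge M$. Indeed, if there were none, then for small $\gamma>0$ the function $(1-\gamma)x+\gamma y \in P_L$ would be less than $M$ everywhere.

Let $N$ be the set of vertices joined to $u$ by an edge with a color in $L$. For $v \ne u$ there is at most one $i \in L$ with $u \in C_i(v)$, and if there is one then $v \in N$. Since $z(u)=0$, it follows that
\[
z(N) \ge y(u)\,z(V) \ge M z(V).
\]
The $t-\ell$ sets $C_j(u) \setminus \{u\}$, $j \notin L$, are disjoint from each other and from $N$. By (\ref{petal}) and $z(u)=0$, each of them has $z$-weight at least $kM-\ell$. Adding up these weights proves (\ref{count}).

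Clearly $M>0$. If $M \ge 1$, the right-hand side of (\ref{count}) is positive and the left-hand side is not, so $M<1$. Finally, (\ref{keyineq}) is a rearrangement of (\ref{count}): in both, the larger side minus the smaller side equals
\[
nM(1-M)+(2\ell-t)kM-\ell(s+\ell). \quad \square
\]

\bigskip

We now prove the theorem, according to the parity of $t$.

\bigskip

\noindent \textbf{Case 1} $\quad t$ is even

\bigskip

Apply Proposition~\ref{key} with $\ell=t/2$. Then $s+\ell=m/2$, so the right-hand side of (\ref{keyineq}) is $-tm(M-\frac12)^2 \le 0$. Hence $n \ge tm$.

\bigskip

\noindent \textbf{Case 2} $\quad t$ is odd

\bigskip

Suppose that $tm-n \ge 1$. Partition the colors into two sets $L_1,L_2$ of size $\ell=(t-1)/2$ and a singleton $L_3$.

Let $M$ be $M_{L_1}$ or $M_{L_2}$, and put $\delta=1-2M$. Multiplying (\ref{keyineq}) by $4$ gives
\[
0<1-\delta^2 \le (1-t\delta)(m\delta-1).
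\]
As $m \ge t$, the two factors on the right cannot both be negative, so $1/m<\delta<1/t$. Since $1-\delta^2>(1-t\delta)(1+t\delta)$, we obtain $m\delta-1>1+t\delta$, that is, $s\delta>1$. Consequently
\begin{equation} \label{cap1}
s>t \quad \textrm{and} \quad M_{L_1},M_{L_2}<\frac{s-1}{2s}.
\end{equation}
For $M=M_{L_3}$, inequality (\ref{keyineq}) gives $(tM-1)(s+1-mM)>0$. Since $1/t \le (s+1)/m$, this implies
\begin{equation} \label{cap2}
M_{L_3}<\frac{s+1}{m}.
\end{equation}

Choose $x_i \in P_{L_i}$ with maximum $M_{L_i}$, and put
\[
p_1=\frac{2s}{s-1}\,x_1, \qquad p_2=\frac{2s}{s-1}\,x_2, \qquad p_3=\frac{m}{s+1}\,x_3 .
\]
By (\ref{cap1}) and (\ref{cap2}) these functions take values in $[0,1]$, so at every vertex
\begin{equation} \label{bonf}
1-\sum_i p_i+\sum_{i<j} p_ip_j \ge (1-p_1)(1-p_2)(1-p_3) \ge 0 .
\end{equation}
Let
\[
\varepsilon=\frac{t-1}{s-1}, \quad \eta=\frac{t-2}{s+1}, \quad \alpha=\frac{2s\ell}{s-1}=t-1+\varepsilon, \quad \beta=\frac{m}{s+1}=2+\eta .
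\]
Summing (\ref{bonf}) over $V$ and using (\ref{mass}) and (\ref{inner}), we get
\begin{eqnarray*}
n & \ge & k(2\alpha+\beta)-\alpha^2-2\alpha\beta \\
 & = & tm-2t+3+2\varepsilon(s-1)+\eta(s+1)-\varepsilon^2-(t-1+2\varepsilon)\eta \\
 & = & tm+t-1-\varepsilon^2-(t-1+2\varepsilon)\eta .
\end{eqnarray*}
Since $s>t$, we have $\varepsilon<1$ and $(t+1)\eta<t-2$. Thus $n>tm$, a contradiction. $\square$

\section{Extremal graphs}

We now extend the example in the introduction, replacing its triples by pieces of finite planes. Throughout this section $t \ge 3$.

A \emph{frame of width $w$} consists of an abelian group $\Gamma$ of order $w$ and a $t \times t$ array $(\sigma_{ij})$ over $\Gamma$. The array is either \emph{full}, or \emph{hollow}, meaning that its diagonal entries are undefined. We require that
\begin{equation} \label{frame}
\sigma_{ij}-\sigma_{ij'} \ne \sigma_{i'j}-\sigma_{i'j'}
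\end{equation}
whenever $i \ne i'$, $j \ne j'$ and all four entries are defined. The transpose of a frame is a frame. We need two standard examples.
\begin{itemize}
\item For every prime power $q \ge t$ there is a full frame of width $q$. Take the additive group of $\mathbb{F}_q$ and $\sigma_{ij}=\xi_i\xi_j$, where $\xi_1,\ldots,\xi_t$ are distinct.
\item If $q=t-1$ is a prime power, there is a hollow frame of width $t-2$. Take the multiplicative group of $\mathbb{F}_q$ and $\sigma_{ij}=\det(v_i,v_j)$, where $v_1,\ldots,v_t \in \mathbb{F}_q^2$ are pairwise independent. Here (\ref{frame}) holds because $\sigma_{ij}\sigma_{i'j'}-\sigma_{ij'}\sigma_{i'j}=\det(v_i,v_{i'})\det(v_j,v_{j'}) \ne 0$.
\end{itemize}

\begin{proposition} \label{construction}
Suppose we are given frames of widths $w_0,w_1,\ldots,w_h$, all of the same parity, with $w_0 \le w_a$ for all $a$. We allow $w_0=0$, meaning that frame $0$ is absent. If $h=0$, we require frame $0$ to be present and full. Put $W=w_0+2(w_1+\cdots+w_h)$, and assume that
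\[
k \le \frac{W-w_a}{2}+
\begin{cases}
t & \textrm{whenever frame $a$ is full},\\
t-1 & \textrm{whenever frame $a$ is hollow}.
\end{cases}
\]
Then $n_t(k) \le tW$.
\end{proposition}

\noindent \textbf{Proof} Let $\Gamma_a$ be the group of frame $a$. The vertex-set is a disjoint union of \emph{blocks}. The block $B_0$ is a copy of $[t] \times \Gamma_0$ and carries frame $0$. For each $a \in [h]$ there are two \emph{twin} blocks $B_a^+$ and $B_a^-$, which are copies of $[t] \times \Gamma_a$ and carry frame $a$ and its transpose, respectively. Let $X_i$ be the set of all vertices with first coordinate $i$. There are $tW$ vertices in total.

Between any two blocks that are not twins we draw one arrow, as follows:
\[
B_a^- \to B_0 \to B_a^+, \qquad B_a^+ \to B_b^+ \to B_a^- \to B_b^- \to B_a^+ \quad (1 \le a<b \le h).
\]
For $a \in [h]$, partition $\Gamma_a$ into sets $S_a^+$ and $S_a^-$ with $|S_a^{\pm}|=(w_a \pm w_0)/2$.

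Given a block $B$ carrying the frame $(\Gamma,\sigma)$, a color $i$ and an element $c \in \Gamma$, let $C(B,i,c)$ consist of
\begin{enumerate}
\item[(i)] the vertices $(j,c+\sigma_{ij})$ of $B$, for all $j$ such that $\sigma_{ij}$ is defined;
\item[(ii)] the vertices of $X_i \cap B'$, for all blocks $B'$ with $B \to B'$;
\item[(iii)] if $B=B_a^{\pm}$, the vertices $(i,f)$ of $B_a^{\mp}$ with $c+f \in S_a^{\pm}$.
\end{enumerate}
We put a clique of color $i$ on this set. For $B=B_0$, part (ii) has $w_1+\cdots+w_h=(W-w_0)/2$ vertices. For $B=B_a^{\pm}$, parts (ii) and (iii) together have $\sum_{b \in [h] \setminus \{a\}} w_b+(w_a+w_0)/2=(W-w_a)/2$ vertices. Hence all these cliques have at least $k$ vertices.

We check that no pair receives two colors. A clique of color $i$ has at most one vertex in each $X_j$ with $j \ne i$, so a pair inside $X_i$ can only receive color $i$. Now consider $v=(j,e) \in B$ and $u=(i,f) \in B'$ with $i \ne j$. If $B=B'$, a clique containing both has the form $C(B,i',c)$ with $f-e=\sigma_{i'i}-\sigma_{i'j}$, and this determines $i'$ by (\ref{frame}). If $B \ne B'$, a clique containing both has the form $C(B,i,c)$ or $C(B',j,c')$. When the blocks are not twins, the first requires $B \to B'$ and the second requires $B' \to B$. When $B=B_a^+$ and $B'=B_a^-$, write $\sigma$ for frame $a$. Then $c=e-\sigma_{ij}$ and $c'=f-\sigma_{ij}$, so the first requires $e+f-\sigma_{ij} \in S_a^+$ and the second requires $e+f-\sigma_{ij} \in S_a^-$. In either case only one of them can occur.

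It remains to see that the cliques of color $i$ cover all vertices. Part (i) covers everything except the sets $X_i \cap B$ with $B$ hollow, and such a block exists only if $h \ge 1$. In that case $X_i \cap B_0$ is covered because $B_1^- \to B_0$, and $X_i \cap B_a^-$ is covered because $S_a^+ \ne \emptyset$. Finally, $X_i \cap B_a^+$ is covered because $B_0 \to B_a^+$ if $w_0>0$, and because $S_a^- \ne \emptyset$ if $w_0=0$. $\square$

\begin{theorem} \label{exact}
Let $k \ge t \ge 3$. Then $n_t(k)=t(2k-t)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $t$ is a prime power and $t$ divides $2k$;
\item[(b)] $t-1$ is a prime power and $t-2$ divides $2(k-1)$;
\item[(c)] both $t$ and $t-1$ are prime powers and $k \ge (t-1)(t-2)$.
\end{enumerate}
\end{theorem}

\noindent \textbf{Proof} For a full frame of width $t$, and also for a hollow frame of width $t-2$, the condition on $k$ in Proposition~\ref{construction} reads $W \ge 2k-t=m$. In view of Theorem~\ref{main}, it suffices to obtain $W=m$ using such frames.

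In cases (a) and (b) we have $m=rw$, with $w=t$ and $w=t-2$, respectively. We use $h=\lfloor r/2 \rfloor$ frames of width $w$, together with $w_0=w$ if $r$ is odd and $w_0=0$ if $r$ is even. In the latter case $w$ is even, since $w \equiv m \pmod 2$. In case (b) we have $r \ge 2$, so $h \ge 1$.

In case (c), take $w_0=t-2$ if $t$ is odd. If $t$ is even then $4$ divides $t$, and we take $w_0 \in \{0,t-2\}$ so that $(m-w_0)/2$ is even. Then $(m-w_0)/2$ is positive, is divisible by $\gcd(t,t-2)$, and is at least $k-t+1 \ge (t-1)(t-3)$. Recall that for coprime positive integers $a,b$, every integer at least $(a-1)(b-1)$ is a nonnegative integer combination of $a$ and $b$. Applying this to $t,t-2$ or to their halves, we can write $(m-w_0)/2$ as a sum of terms equal to $t$ or $t-2$. $\square$

\bigskip

For $t=3$ and $t=4$, case (b) covers every $k \ge t$. For $t=5$, case (c) covers every $k \ge 12$. For arbitrary $t$ we use slightly wider frames.

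\begin{theorem} \label{allt}
For all $k \ge t \ge 3$ we have, with an absolute implied constant,
\[
n_t(k)=t(2k-t)+O\left(t^{1.525}+\frac{t^3}{k}\right).
\]
Moreover, for every $t \ge 3$ we have $n_t(k)<2t(k-1)$ for all sufficiently large $k$.
\end{theorem}

\noindent \textbf{Proof} Given primes $t \le w_0 \le \cdots \le w_h$, put $k'=t+(W-w_h)/2$. Proposition~\ref{construction}, applied to full frames, yields
\begin{equation} \label{primes}
n_t(k) \le t(2k'-2t+w_h) \quad \textrm{whenever } k \le k'.
\end{equation}

If $k<3t$, the first assertion follows from Theorem~\ref{main} and (\ref{known}). Let $k \ge 3t$, and let $p<2t$ be the least prime with $p \ge t$. Put $h=\lfloor (k-t)/p \rfloor \ge 1$ and $\theta=(k-t)/h$. Then $0 \le \theta-p<p/h=O(t^2/k)$. Let $q,q'$ be the consecutive primes with $q \le \theta<q'$. Baker, Harman and Pintz~\cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for all large $x$. Hence $p-t$ and $q'-q$ are $O(t^{0.525})$.

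Start with all widths equal to $q$, so that $k'=t+hq \le k$. Change them to $q'$ one at a time, from $w_h$ down to $w_0$. Each step increases $k'$ by at most $q'-q$, and at the end $k'=t+hq'>k$. At some stage, therefore, $k \le k' \le k+q'-q$. By (\ref{primes}),
\[
n_t(k)-t(2k-t) \le t\bigl(2(q'-q)+q'-t\bigr)=O(t^{1.525}+t^3/k).
\]

For $t \le 5$, the second assertion follows from Theorem~\ref{exact}. For $t=6$, case (b) of that theorem applies to odd $k$, and for even $k$ we get $n_6(k) \le n_6(k+1)=6(2k-4)$. Let $t \ge 7$. Ramanujan~\cite{R} proved that $(x/2,x]$ contains two primes for all $x \ge 11$, so there are primes $t \le q<q' \le 2t-3$. For large $k$ we can take $w_0=q$ and choose $w_1 \le \cdots \le w_h=q'$ in $\{q,q'\}$ with sum $k-t+(q'-q)/2$. Then $k'=k$, and (\ref{primes}) gives $n_t(k) \le t(2k-3)$. $\square$

\bigskip

Equality in Theorem~\ref{main} does not hold for all $k \ge t$. The next result shows, for example, that $n_6(6)>36$.

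\begin{theorem} \label{plane}
We have $n_t(t)=t^2$ if and only if there is a projective plane of order $t$.
\end{theorem}

\noindent \textbf{Proof} If the plane exists, take $t$ parallel classes of an affine plane of order $t$ as the colors. For the converse we may assume $t \ge 6$, since planes of smaller orders exist. Let $G$ be $t$-enabling with $n=t^2$ vertices. For $L=\{i\}$, inequality (\ref{keyineq}) reads $0 \le -(tM-1)^2$, so $M=1/t$. By (\ref{mass}), the constant function $1/t$ belongs to $P_{\{i\}}$. Thus there is a family $\mathcal{F}_i$ of $t$-cliques of color $i$, with positive weights, such that the members containing any given vertex have total weight $1$. Also, (\ref{clique}) is an equality for this function and any $t$-clique $D$ of another color. Hence every such $D$ meets every member of $\mathcal{F}_i$.

Let $C,C' \in \mathcal{F}_i$ be distinct and let $v \in C' \setminus C$. The cliques $C_j(v)$, $j \ne i$, meet $C$ in $t-1$ distinct vertices, none of which is in $C'$. Therefore $|C \cap C'| \le 1$. Since all degrees are at most $t^2-1$, each vertex lies in at most $t+1$ members of $\mathcal{F}_1 \cup \cdots \cup \mathcal{F}_t$. So it lies in exactly one member of each family, except that it may lie in two members of a single family.

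Suppose that $\mathcal{F}_i$ is not a partition of $V$. Then it has members of weight less than $1$, which we call light. Every vertex of a light member lies in exactly two members of $\mathcal{F}_i$, both light. It follows that there are at least $t+1$ light members, and at least $t(t+1)/2>n/2$ vertices covered twice by $\mathcal{F}_i$. This can happen for at most one $i$.

Thus $t-1$ of the families are partitions, and they define $t-3$ mutually orthogonal Latin squares of order $t$. By a theorem of Shrikhande~\cite{S}, the existence of such squares implies that of a projective plane of order $t$. $\square$

\section{Generalizations and related problems}

\subsection{Cliques of different sizes}

Suppose that every vertex is required to lie in a $k_i$-clique of color $i$, for each $i \in [t]$. Partition the colors into nonempty sets $L,L'$. Put $K=\sum_{i \in L} k_i$, $K'=\sum_{i \in L'} k_i$ and $\lambda=|L||L'|$, and assume that $K,K'>\lambda$. The proof of (\ref{count}) gives $(1-M)(nM-K) \ge K'M-\lambda$, and again $0<M<1$. By the Cauchy--Schwarz inequality,
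\[
n \ge \frac{K-\lambda}{M}+\frac{K'-\lambda}{1-M} \ge \left(\sqrt{K-\lambda}+\sqrt{K'-\lambda}\right)^2 .
\]
For $t=2$ this is the bound of Ackerman and Pinchasi~\cite{AP}, also proved in~\cite{BHW}.

\subsection{Piercing partitions of boxes}

A \emph{$d$-dimensional discrete box} is a product $A_1 \times \cdots \times A_d$ of finite sets, and a \emph{sub-box} is a product of subsets of these sets. A \emph{line in direction $i$} is obtained by fixing all coordinates except the $i$-th. A partition into sub-boxes is \emph{$k$-piercing} if every line meets at least $k$ of its members. Let $p_{\mathrm{box}}(d,k)$ be the least size of such a partition when all the $A_i$ are sufficiently large.

It is known that $p_{\mathrm{box}}(d,2)=2^d$~\cite{ABHK}, and the two-color theorem gives $p_{\mathrm{box}}(2,k)=4(k-1)$~\cite{H}. In general, Bucic et al.~\cite{BLLW} proved that
\[
e^{\Omega(\sqrt{d})}k \le p_{\mathrm{box}}(d,k) \le 15^{d/2}k .
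\]
They expected a lower bound of the form $(1+\varepsilon)^dk$ to hold, and posed this as an open problem. We show that there is no such bound.

\begin{theorem} \label{boxes}
For every $\varepsilon>0$ and every sufficiently large $d$ there is a constant $C$ such that $p_{\mathrm{box}}(d,k) \le 2^{\varepsilon d}k+C$ for all $k \ge 2$.
\end{theorem}

The plan is to find disjoint sets $U_1,\ldots,U_d$, each a union of few sub-boxes, such that $U_i$ meets every line in direction $i$. We then slice $U_i$ in direction $i$, as in the intermediate partitions of~\cite{BLLW}. We begin with two auxiliary results.

\begin{proposition} \label{matrix}
Let $0<\delta<1$ and let $g$ be sufficiently large. There is a skew-symmetric $g \times g$ matrix $J$ with entries in $\{0,\pm1\}$ such that every $c \in \{0,\pm1\}^g$ whose support $S$ has size at least $\delta g$ satisfies
\[
\sum_{j \in S} |(Jc)_j| \ge 4g^{5/4}.
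\]
\end{proposition}

\noindent \textbf{Proof} Let the entries above the diagonal be independent uniform signs. Fix $c$, and split $S$ into sets $S_1,S_2$ of size at least $\delta g/3$. Condition on all entries except those between $S_1$ and $S_2$. The variables $(Jc)_j$, $j \in S_1$, are then independent, and each is a constant plus a sum of $|S_2|$ random signs. So each has absolute value at most $g^{1/3}$ with probability $O_\delta(g^{-1/6})$. If the inequality fails for $c$, this event occurs for at least $|S_1|-4g^{11/12} \ge \delta g/4$ indices $j \in S_1$. The probability of failure is thus at most $2^g\bigl(O_\delta(g^{-1/6})\bigr)^{\delta g/4}<3^{-g}$, and a union bound over $c$ completes the proof. $\square$

\begin{proposition} \label{cover}
For every $\varepsilon>0$ there are an integer $g$, a $g$-dimensional discrete box $A$ and sets $Z_1,\ldots,Z_g \subseteq A$ such that
\begin{enumerate}
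\item[(i)] $Z_j$ meets every line in direction $j$;
\item[(ii)] $A$ is covered by at most $2^{\varepsilon g}$ sub-boxes, each of which meets at most $\varepsilon g$ of the sets $Z_j$.
\end{enumerate}
\end{proposition}

\noindent \textbf{Proof} Choose $0<\delta<\min(\varepsilon,\frac12)$ whose binary entropy is less than $\varepsilon$. Let $g$ be large, let $J$ be as in Proposition~\ref{matrix}, and put $R=\lceil g^{3/4} \rceil$.

A \emph{record} is a sequence $\tau=((h_1,e_1),\ldots,(h_r,e_r))$ with $0 \le r \le R$, $h_i \in [g]$ and $e_i \in \{0,\pm1\}$. We write $\tau_i$ for its initial segment of length $i$. There are at most $(3g)^{R+1}=2^{o(g)}$ records. A \emph{label} is a function $a$ assigning to each record $\tau$ a vector $a(\tau) \in \{0,\pm1\}^g$. It \emph{agrees with} $\tau$ if
\[
a(\tau_{i-1})_{h_i}=e_i \quad \forall i \in [r].
\]
Let $A_j$ be the set of labels $a$ such that, for every record $\tau$,
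\begin{equation} \label{legal}
a(\tau)_j \ne 0 \iff a \textrm{ agrees with } \tau, \qquad \textrm{and} \qquad a(\tau)_j\,(Ja(\tau))_j \ge 0 .
\end{equation}
Put $A=A_1 \times \cdots \times A_g$. For $x=(x_1,\ldots,x_g) \in A$, define the label $\bar{x}$ by $\bar{x}(\tau)_h=x_h(\tau)_h$, and let
\[
Z_j=\{x \in A : x_j=\bar{x}\}.
\]

Suppose that the entries $a(\tau)_h$ are prescribed arbitrarily for all $\tau$ and all $h \ne j$. We can choose the entries $a(\tau)_j$ to satisfy (\ref{legal}), by induction on the length of $\tau$. Indeed, agreement with $\tau$ depends only on the values of $a$ at shorter records, and $(Ja(\tau))_j$ does not involve $a(\tau)_j$. This shows that $A_j \ne \emptyset$. Prescribing $a(\tau)_h=x_h(\tau)_h$ for $h \ne j$, and setting $x_j=a$, proves (i).

For a record $\tau$ and a set $S \subseteq [g]$ with $|S|<\delta g$, let $Q(\tau,S)$ be the set of $x \in A$ such that $\bar{x}$ agrees with $\tau$, while no $x_j$ with $j \notin S$ does. This is a conjunction of conditions on single coordinates of $x$, so $Q(\tau,S)$ is a sub-box. It is disjoint from $Z_j$ for every $j \notin S$. By the choice of $\delta$ there are at most $2^{\varepsilon g}$ such sub-boxes, and it remains to show that they cover $A$.

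Fix $x \in A$. Starting from the empty record, we build a record with which $\bar{x}$ agrees. Let $\tau$ be the current record, let $S=\{j : x_j \textrm{ agrees with } \tau\}$, and suppose that $|S| \ge \delta g$. By (\ref{legal}), the vector $c=\bar{x}(\tau)$ has support $S$. Since $J$ is skew-symmetric, the numbers $c_j(Jc)_j$, $j \in S$, add up to zero. By Proposition~\ref{matrix}, the negative ones among them add up to at most $-2g^{5/4}$.

On the other hand, $x_j(\tau)_j=c_j$, so (\ref{legal}) gives $c_j(Jx_j(\tau))_j \ge 0$. Hence $x_j(\tau)$ differs from $c$ in at least $-c_j(Jc)_j/2$ entries. Over all $j \in S$ this gives at least $g^{5/4}$ differing entries. So there is $h \in [g]$ such that $x_j(\tau)_h \ne c_h$ for at least $g^{1/4}$ indices $j \in S$. Append $(h,c_h)$ to $\tau$. Then $\bar{x}$ agrees with the new record, and $S$ loses at least $g^{1/4}$ elements. After at most $R$ steps we have $|S|<\delta g$, and then $x \in Q(\tau,S)$. $\square$

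\bigskip

\noindent \textbf{Proof of Theorem~\ref{boxes}} Take $g$, $A$ and $Z_1,\ldots,Z_g$ from Proposition~\ref{cover}. Restricting a partition to a hyperplane shows that $p_{\mathrm{box}}(d,k)$ is nondecreasing in $d$. As $\varepsilon$ is arbitrary, it suffices to prove the bound $2^{3\varepsilon d}k+C$ for large multiples $d$ of $g$.

Consider the $d$-dimensional box $A^{d/g}$. If $i \in [d]$ is the $j$-th coordinate of some factor $A$, let $Z_i^*$ be the set of points whose projection on that factor lies in $Z_j$. Then $Z_i^*$ is a union of at most $|A|$ sub-boxes, and meets every line in direction $i$. Taking products of the sub-boxes in (ii), we get a cover $\mathcal{Q}$ of $A^{d/g}$ by at most $2^{\varepsilon d}$ sub-boxes, each meeting at most $\varepsilon d$ of the sets $Z_i^*$.

By a theorem of Erd\H{o}s~\cite{E}, there is a tournament $Y$ on $O(d^22^{\varepsilon d})$ vertices in which, for every set of at most $\varepsilon d$ vertices, some vertex beats all of them. Multiply each of the $d$ sides of our box by $Y$, and write the points of the new box as $(x,y)$, with $x \in A^{d/g}$ and $y \in Y^d$. Let $U_i$ be the set of points $(x,y)$ such that $x \in Z_i^*$ and, for some $Q \in \mathcal{Q}$ containing $x$,
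\[
y_i \textrm{ beats } y_j \quad \textrm{for all } j \ne i \textrm{ with } Q \cap Z_j^* \ne \emptyset .
\]
These sets have three properties.
\begin{itemize}
\item They are pairwise disjoint. If $(x,y) \in U_i \cap U_j$ with $i \ne j$, then every $Q$ containing $x$ meets both $Z_i^*$ and $Z_j^*$, so $y_i$ and $y_j$ would beat each other.
\item The set $U_i$ meets every line in direction $i$. Choose $x_i$ so that $x \in Z_i^*$, then any $Q \in \mathcal{Q}$ containing $x$, and then a suitable $y_i$.
\item The set $U_i$ is a union of $N=|A|\,|\mathcal{Q}|\,|Y|$ sub-boxes $U_{i,1},\ldots,U_{i,N}$, some possibly empty. These correspond to the choices of a sub-box of $Z_i^*$, of $Q$ and of $y_i$.
\end{itemize}

Finally, multiply each side by $[N] \times [k]$, and write the points as $(x,y,a,b)$, with $a \in [N]^d$ and $b \in [k]^d$. The $dNk$ sub-boxes
\[
\{(x,y,a,b) : (x,y) \in U_{i,\nu}, \; a_i=\nu, \; b_i=\mu\}, \qquad i \in [d], \; \nu \in [N], \; \mu \in [k],
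\]
are pairwise disjoint, and every line meets at least $k$ of them. Whether a point belongs to their union does not depend on $b$. The rest of the box is therefore partitioned by sub-boxes of the form $\{(x,y,a)\} \times [k]^d$, whose number $C$ is independent of $k$. The sides can be enlarged further by duplicating elements. Hence $p_{\mathrm{box}}(d,k) \le dNk+C$, and $dN \le 2^{3\varepsilon d}$ for large $d$. $\square$

\bigskip

Thus, as $k \to \infty$, the ratio $p_{\mathrm{box}}(d,k)/k$ is eventually between $e^{\Omega(\sqrt{d})}$ and $2^{o(d)}$. We do not know its true rate of growth in $d$.

\end{document}
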